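\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbreve}{\breve{\mathbb{Q}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\adm}{\textrm{-}\mathrm{adm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
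\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[The Zariski closure of the special points]{The Zariski closure of the special points: infinite level and arbitrary Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howe and Klevdal proved that special points are Zariski dense in a local Shimura variety of finite level if and only if it is basic. We determine the Zariski closure of the special points on moduli of admissible pairs for every connected linear algebraic group, every cocharacter, and every level, including infinite level, allowing all equations in the completed structure sheaf. The closure is exactly the locus where the universal admissible pair is a $p$-adic Hodge structure. In particular, for reductive groups the density criterion holds at infinite level and without the minuscule hypothesis. The main input is that $\Zp$ is Zariski dense in $\B^+_\dR/\Fil^n$, and remains so after pullback to any torsor under a locally profinite group. We also answer a question of Howe and Klevdal on the existence of special points and confirm their expectation on Griffiths transversality over arbitrary base fields.
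\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G/\Qp$ be a connected linear algebraic group, let $[\mu]$ be a conjugacy class of cocharacters of $G_{\Qpbar}$, and let $b\in G(\Qpbreve)$ represent a class in $B(G,[\mu^{-1}])$. The Schubert cell $\Gr_{[\mu]}$ in the $\B^+_\dR$-affine Grassmannian contains an open admissible locus $\Gr_{[\mu]}^{b\adm}$, which carries a $G(\Qp)$-torsor $\M_{b,[\mu]}$. In the language of \cite{HK1,HK2,HK3}, these are moduli spaces of admissible pairs with $G$-structure. A point is \emph{special} if the motivic Galois group of its admissible pair is a torus.

Suppose $G$ is reductive, $[\mu]$ is minuscule, and $K\leq G(\Qp)$ is compact open, so that $\M_{b,[\mu]}/K$ is a local Shimura variety. Refining a prediction of Rapoport and Viehmann \cite{RV}, Howe and Klevdal \cite[Theorem 5.2.1 and Corollary 5.2.3]{HK3} showed that special points are Zariski dense in this rigid analytic variety, or in the admissible locus, if and only if $b$ is basic. Their proof recovers the Taylor series of a function from its values on a $G_b(\Qp)$-orbit. It does not apply at infinite level, where functions have no Taylor series, or to non-minuscule $[\mu]$, where the spaces are not rigid analytic. In this paper we remove the hypotheses on $K$, on $[\mu]$, and on $G$.

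\subsection{The closure of the special points}
We call a subset of a small $v$-sheaf \emph{Zariski closed} if its pullback to every perfectoid space is locally the vanishing locus of an ideal (Definition \ref{def.zariski}). Examples include closed rigid analytic subvarieties of rigid analytic varieties, and vanishing loci of sections of arbitrary $v$-vector bundles. The \emph{basic locus} is the set of points whose admissible pair is basic, that is, whose lattice is compatible with the slope decomposition. By \cite[Theorem 3.1.2]{HK3}, these are the points whose admissible pair is a $p$-adic Hodge structure.

\begin{maintheorem}\label{main.closure}
Let $(G,b,[\mu])$ be as in the first paragraph, let $L/\Qpbreve([\mu])$ be any non-archimedean extension, and let $K\leq G(\Qp)$ be any closed subgroup. The Zariski closure of the special points in $\M_{b,[\mu],L}/K$ is the basic locus.
\end{maintheorem}

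Here $K=\{1\}$ gives the infinite level space and $K=G(\Qp)$ gives the admissible locus.

\begin{maincorollary}\label{main.density}
Suppose $G$ is reductive. For any $[\mu]$, $L$, and $K$, the following are equivalent:
\begin{enumerate}
\item Special points are Zariski dense in $\Gr_{[\mu],L}^{b\adm}$.
\item Special points are Zariski dense in $\M_{b,[\mu],L}/K$.
\item Special points are Zariski dense in $\M_{b,[\mu],L}$.
\item $b$ is basic.
\end{enumerate}
When they hold, a section of an $\cO$-local system or a $\B^+_\dR$-local system on $\M_{b,[\mu],L}$ that vanishes at every special point is zero.
\end{maincorollary}

\begin{remark}
For basic $b$ we show more: the $G(\Qp)\times G_b(\Qp)$-orbit of any geometric point of $\M_{b,[\mu]}$ is Zariski dense (Corollary \ref{cor.hecke}). In contrast with finite level, both groups are needed, since an orbit of either factor is a fiber of a lattice period map. We make no claim about arbitrary sets of special points, for which the analog of the Andr\'e--Oort conjecture is false \cite[Example 5.3.2]{HK3}.
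\end{remark}

\subsection{A uniqueness theorem}
The dimension of a $G_b(\Qp)$-orbit is at most $\dim G$, while that of $\Gr_{[\mu]}$ grows with $[\mu]$. The following result explains why such an orbit can still be dense.

\begin{maintheorem}\label{main.uniqueness}
Let $C/\Qp$ be an algebraically closed non-archimedean field and let $m,n\geq 1$. Let $U$ be a connected open subdiamond of $(\B^+_\dR/\Fil^n)^m$ over $C$ that meets $\Qp^m$, and let $q\colon\tilde U\to U$ be a torsor under a locally profinite group. Then $q^{-1}(U\cap\Qp^m)$ is Zariski dense in $\tilde U$.
\end{maintheorem}

There are two ingredients. The first is an identity principle for functions on pro-\'etale covers of curves. It rests on convexity along skeleta, as in potential theory on Berkovich curves \cite{Thuillier}. The second is a supply of maps from a perfectoid disk to $(\B^+_\dR/\Fil^n)/\Zp$ that contract a smaller disk to the origin, and whose images are together dense in an open set. We construct these by solving Artin--Schreier--Witt equations in rings of overconvergent Witt vectors like those of \cite{CC,KL}.

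\subsection{Existence of special points and rigid analytic subdiamonds}
For reductive $G$ and minuscule $[\mu]$, results of Kisin, Madapusi Pera, and Shin \cite{KMS} imply that special points exist exactly when $b$ comes from a basic element of a Levi subgroup. Howe and Klevdal ask whether this extends to other $[\mu]$ \cite[Remark 5.1.6]{HK3}. It does not (Example \ref{ex.none}); Corollary \ref{cor.existence} gives the general criterion.

For non-minuscule $[\mu]$, they also consider the \emph{rigid} Zariski closure of a set, which is the intersection of the closed rigid analytic subdiamonds containing it \cite[Remark 5.2.5]{HK3}. This coarser notion does not detect whether $b$ is basic. They obtain density statements for it when $L$ is a $p$-adic field, and expect these, and the Griffiths transversality behind them, to hold for any $L$. We prove this and give a necessary and sufficient condition for density (Proposition \ref{prop.griffiths} and Theorem \ref{thm.rigid}).

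\subsection{Outline}
In \S\ref{s.prelim} we fix notation and define Zariski closed subsets. In \S\ref{s.identity} we prove the identity principle, and in \S\ref{s.uniqueness} we prove Theorem \ref{main.uniqueness}. In \S\ref{s.special} we deduce Theorem \ref{main.closure} and Corollary \ref{main.density}. Finally, in \S\ref{s.rigid} we treat rigid analytic subdiamonds.

\section{Preliminaries}\label{s.prelim}

In this section we collect the conventions and known results used below. Our normalizations, and our numbering for \cite{HK2}, are those of \cite{HK3}.

\subsection{Notation}
Throughout, $C/\Qp$ is an algebraically closed non-archimedean field and $F=C^\flat$. We write $F'$ for a variable algebraically closed non-archimedean extension of $F$ and $C'/C$ for its untilt. We identify perfectoid spaces over $F$ with their untilts over $C$. Fix $\varpi\in\cO_F$ with $\varpi^\sharp=p$ and put $\xi=p-[\varpi]$. Let $\B_n=\B^+_\dR/\Fil^n$, so that for a perfectoid $F$-algebra $R$,
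\[ \B_n(R)=N(R)[1/p],\qquad N(R):=W(R^\circ)/\xi^n. \]
The ring $N(R)$ is $p$-adically complete and $p$-torsion free. For a linear algebraic group $H/\Qpbar$, we write $H_n$ for the $v$-sheaf $H(\B_n)$ over $C$.

A surjection of small $v$-sheaves induces a quotient map of topological spaces \cite[Proposition 12.9]{ECD}. A torsor under a locally profinite group is universally open, and its quotient by an open subgroup is \'etale \cite[Lemma 10.13]{ECD}. Every point is a specialization of a rank one point, so a closed set contains an open set as soon as it contains its rank one points.

\subsection{Admissible loci}\label{ss.admissible}
We write $\nu_b$ for the slope morphism of $b$, and call $b$ \emph{basic} if $\nu_b$ is central. The $C$-points of $\Gr_{[\mu]}$ form the $G(\B^+_\dR(C))$-orbit of $\mu(\xi)$. The action of $G(\B^+_\dR)$ on $\Gr_{[\mu]}$ is transitive in the $v$-topology \cite{HoweTrans} (see \cite[Proposition VI.2.4]{FS} for reductive $G$), and a faithful representation shows that it factors through $G_n$ for large $n$. The admissible locus is non-empty if and only if $[b]\in B(G,[\mu^{-1}])$ \cite[Proposition 7.10]{HK2}. We add the group as a subscript when necessary.

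\begin{lemma}\label{lem.basic-case}
If $b$ is basic and $[b]\in B(G,[\mu^{-1}])$, then $\Gr_{[\mu],C}^{b\adm}$ is connected and has a special $C$-point.
\end{lemma}
\begin{proof}
Suppose $G$ is reductive. Connectedness is \cite[Proposition 7.11]{HK2}; see the proof of \cite[Theorem 3.2]{GL}, where the basic case is attributed to Hansen and Weinstein. Existence is \cite[Lemma 5.1.5]{HK3}, following Rapoport and Zink.

In general, choose a Levi decomposition $G=R_u\rtimes G_0$. Since $B(G)=B(G_0)$, we may assume that $b$ and $\mu$ lie in $G_0$. As $H^1(\cO)=0$ on the Fargues--Fontaine curve, a geometric point is admissible if and only if its projection to $\Gr_{G_0}$ is. Thus the admissible $C'$-points are the $ux_0$ with $u\in R_u(\B^+_\dR(C'))$ and $x_0$ admissible for $G_0$. The map $a\mapsto\exp([a]\log u)x_0$ on $\mathbb{A}^{1,\perf}_{F'}$ joins $ux_0$ to $x_0$. Both claims now follow from those for $G_0$.
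\end{proof}

\subsection{Zariski closed subsets}
\begin{definition}\label{def.zariski}
Let $Y/\Spd\Qp$ be a small $v$-sheaf. A subset $Z\subseteq|Y|$ is \emph{Zariski closed} if every perfectoid space over $Y$ has a cover by affinoid perfectoid opens $\Spa(R,R^+)/\Qp$ in each of which the preimage of $Z$ is the vanishing locus of an ideal of $R$. The \emph{Zariski closure} of a subset is the intersection of the Zariski closed subsets containing it.
\end{definition}

Zariski closed subsets are closed, and they are stable under pullback and finite intersection.

\begin{lemma}\label{lem.zero-locus}
The vanishing locus of a section of an $\cO$-local system, or of the reduction modulo $\Fil^n$ of a $\B^+_\dR$-local system, is Zariski closed.
\end{lemma}
\begin{proof}
Over an affinoid perfectoid $\Spa(R,R^+)/\Qp$ these local systems are given by finite projective modules \cite[Lemma 17.1.8 and Corollary 17.1.9]{SW}. It therefore suffices to treat a section $s$ of $\B_n$. The vanishing locus of $\theta(s)$ is an affinoid perfectoid $\Spa(R_1,R_1^+)$ with $R\to R_1$ surjective, by a theorem of Bhatt and Scholze \cite[Theorem 5.8]{ECD}. Over $R_1$ the section $s$ lies in $\Fil^1/\Fil^n\cong\B_{n-1}$, and we conclude by induction on $n$.
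\end{proof}

\section{An identity principle}\label{s.identity}

In this section we isolate a property of Zariski closed subsets that passes to arbitrary intersections and descends along torsors. We then show that it implies an identity principle on the groups $H_n$.

\subsection{Quasi-analytic subsets}
A \emph{test curve} is a pair $(X,\tilde X)$, where $X$ is a connected smooth affinoid curve over some $F'$ and $\tilde X=\varprojlim X_i^\perf$ for a cofiltered system of finite \'etale surjections $X_i\to X$. Replacing each $X_i$ by the image of $\tilde X$, we always assume that $\tilde X\to X_i$ is surjective. The space $\tilde X$ is affinoid perfectoid, of the form $\Spa(\tilde R,\tilde R^\circ)$. For a subset $Z'\subseteq|\tilde X|$, consider the condition
\begin{enumerate}
\item[(I)] if $Z'$ contains the preimage of a non-empty open subset of $X$, then $Z'=|\tilde X|$.
\end{enumerate}

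\begin{definition}
Let $Y/\Spd C$ be a small $v$-sheaf. A closed subset $Z\subseteq|Y|$ is \emph{quasi-analytic} if $f^{-1}(Z)$ satisfies (I) for every test curve $(X,\tilde X)$ and every map $f\colon\tilde X\to Y$ over $C$.
\end{definition}

Quasi-analytic subsets are stable under pullback and arbitrary intersection.

\begin{lemma}\label{lem.local}
Let $(X,\tilde X)$ be a test curve and let $Z'\subseteq|\tilde X|$. Suppose some $X_i$ has an \'etale cover by connected affinoids $E_j$ such that the preimage of $Z'$ satisfies \textup{(I)} for each test curve $(E_j,E_j\times_{X_i}\tilde X)$. Then $Z'$ satisfies \textup{(I)}.
\end{lemma}
\begin{proof}
Let $\Omega\subseteq X_i$ be the largest open subset whose preimage lies in $Z'$. The image of each $E_j$ is open, and it is contained in $\Omega$ if it meets $\Omega$. So $\Omega$ is open and closed. Under the hypothesis of (I), $\Omega$ meets each component of $X_i$, because these components surject onto $X$.
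\end{proof}

\begin{proposition}\label{prop.zar-qa}
Zariski closed subsets are quasi-analytic. Hence so is the Zariski closure of any subset.
\end{proposition}
\begin{proof}
Rational subsets of $\tilde X$ come from finite level. By Lemma \ref{lem.local}, it is therefore enough to show the following: if a function $h$ on the untilt of $\tilde X$ vanishes over a non-empty open $V\subseteq X$, then $h=0$. For $x$ in the Berkovich space of $X$, put
\[ u(x)=\sup_{\tilde x\mapsto x}|h(\tilde x)|, \]
where $\tilde x$ runs over rank one points of $\tilde X$.

Let $\delta>0$. The approximation lemma \cite[Corollary 6.7(i)]{Perfectoid} gives $g\in\tilde R$ with $\max(|h|,\delta)=\max(|g|,\delta)$ at all rank one points. By density we may take $g$ with $g^{p^e}\in\cO(X_i)$ for some $e$ and $i$. Let $T^d+a_1T^{d-1}+\dots+a_d$ be the characteristic polynomial of $g^{p^e}$ over $\cO(X)$. By the theory of Newton polygons,
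\[ u_\delta(x):=\sup_{\tilde x\mapsto x}|g(\tilde x)|=\max_j|a_j(x)|^{1/(jp^e)}. \]
Since $|u-u_\delta|\leq\delta$, the function $u$ is continuous.

Let $(x_s)_{0\leq s\leq1}$ be the closure of the skeleton of an open annulus in $X$, parameterized affinely in the logarithm of the radius. For $a\in\cO(X)$, the function $\log|a(x_s)|$ is convex in $s$. Thus each $u_\delta$, and in the limit $u$, satisfies
\[ u(x_s)\leq u(x_0)^{1-s}u(x_1)^s\qquad(0<s<1). \]
If $u(x_0)=0$, it follows that $u(x_s)=0$ for $s<1$, and then $u(x_1)=0$ by continuity.

By semistable reduction, any two points of type $2$ in $X$ are joined by a finite chain of such segments \cite[\S4.3]{Berkovich}. The set $V$ contains a point of type $2$, so $u$ vanishes at all of them. They are dense, so $u=0$ and $h=0$.
\end{proof}

\begin{lemma}\label{lem.descent}
Let $q\colon\tilde Y\to Y$ be a torsor under a locally profinite group $H$, over $C$. For any $\Sigma\subseteq|Y|$, the Zariski closure of $q^{-1}(\Sigma)$ is $q^{-1}(Z)$ for a quasi-analytic subset $Z\supseteq\Sigma$.
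\end{lemma}
\begin{proof}
The closure is closed and $H$-stable, so it equals $q^{-1}(Z)$ for a closed set $Z\supseteq\Sigma$. Let $f\colon\tilde X\to Y$ be a map from a test curve and let $H_0\leq H$ be compact open. Then $(f^*\tilde Y)/H_0\to\tilde X$ is an \'etale cover. By quasi-compactness and \cite[Proposition 6.4]{ECD}, it is refined by a cover of the form $\tilde E_j=E_j\times_{X_i}\tilde X$, with the $E_j$ as in Lemma \ref{lem.local}.

The $H_0$-torsor $f^*\tilde Y\to(f^*\tilde Y)/H_0$ pulls back to an $H_0$-torsor $\tilde E'_j\to\tilde E_j$. Finite \'etale covers of $\tilde E_j$ descend to finite level, so $(E_j,\tilde E_j')$ is a test curve. It maps to $\tilde Y$, and Proposition \ref{prop.zar-qa} gives (I) for the preimage of $Z$ in $\tilde E'_j$. By surjectivity, (I) also holds on $\tilde E_j$. Now apply Lemma \ref{lem.local}.
\end{proof}

\subsection{Passing to higher dimension}
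Let $D/F$ be the rigid analytic open unit disk.

\begin{lemma}\label{lem.chart}
The map
\[ \lambda_n\colon(D^\perf)^n\to\B_n,\qquad(x_0,\dots,x_{n-1})\mapsto\sum_j\xi^j\log[1+x_j] \]
is surjective and universally open.
\end{lemma}
\begin{proof}
The map $\lambda_1$ is a $\underline{\Qp}$-torsor by the fundamental exact sequence \cite[\S II.2.1]{FS}. The projection $\B_{n+1}\to\B_n$ is a $\B_1$-torsor. Its pullback along $\lambda_n$ is trivial, because the formula for $\lambda_n$ defines a section of $\B^+_\dR$. Under this trivialization, $\lambda_{n+1}$ is a base change of $\lambda_1$ followed by a base change of $\lambda_n$.
\end{proof}

\begin{proposition}\label{prop.identity}
Let $H/\Qpbar$ be a connected linear algebraic group and let $U\subseteq H_n$ be a connected open. A quasi-analytic subset $Z\subseteq|U|$ with non-empty interior is equal to $|U|$.
\end{proposition}
\begin{proof}
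We first prove the analogous statement for a quasi-analytic subset $Z'$ of $V^\perf$, where $V$ is a connected open in a rigid affine space over $F$. By the curve-connectedness theorem of de Jong and Berkovich, in the form \cite[Proposition A.2]{ALY}, any two $F$-points of $V$ are joined by a chain of connected smooth affinoid curves mapping to $V$. Consecutive curves meet in an $F$-point, since their fiber product is a non-empty rigid space.

Let $c\colon E\to V$ be such a curve, and suppose it passes through an $F$-point $x_0$ of the interior of $Z'$. As $E$ is quasi-compact, there is a closed polydisk $\Delta$ around $0$ such that $c(E)+\Delta\subseteq V$ and $x_0+\Delta\subseteq Z'$. For every $F'$ and every $\delta\in\Delta(F')$, the curve $c+\delta\colon E_{F'}\to V$ meets the interior of $Z'$, so its image lies in $Z'$. Hence $x+\Delta\subseteq Z'$ for every $x\in c(E(F))$, and these points are again interior points. Moving along chains, we find $V(F)\subseteq Z'$. Since $V(F)$ is dense, $Z'=|V|$.

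Returning to $U$, we must show that the interior $Z^\circ$ is closed. This is a local question. The variety $H$ is rational and homogeneous, so it is covered by opens that embed as opens of $\mathbb{A}^m$. We may thus work in an open subset of $\B_n^m$. Its preimage under $\lambda_n^m$ is the perfection of an open subset of $D^{nm}$. By the first part, the image of each connected component of this preimage is either contained in $Z$ or disjoint from $Z^\circ$. By Lemma \ref{lem.chart} these images form an open cover, so $Z^\circ$ is closed.
\end{proof}

\section{The uniqueness theorem}\label{s.uniqueness}

In this section we construct the contracting disks and prove Theorem \ref{main.uniqueness}. We fix $m,n\geq1$.

\subsection{Bounded subsets}
\begin{lemma}\label{lem.bounded}\hfill
\begin{enumerate}
\item For any open neighborhood $U$ of $0$ in $\B_n^m$, there is a $k$ such that, for every perfectoid $F$-algebra $R$, each element of $p^kN(R)^m$ defines a map $\Spa(R,R^\circ)\to U$.
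\item There is a non-empty open subset of $\B_n^m$ each of whose rank one points is represented by an element of $N(F')^m$ for some $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $P$ be the perfectoid closed unit polydisk whose countably many coordinates are the Teichm\"uller coordinates of a universal element $y\in W(R^\circ)^m$. Consider $\underline{\Zp}\times P\to\B_n^m$, $(a,y)\mapsto ay$. The preimage of $U$ is an open subset of $\Zp\times|P|$ containing $\{0\}\times|P|$. Since $P$ is quasi-compact, it contains $p^k\Zp\times|P|$ for some $k$.

(2) The restriction of $\lambda_n^m$ to a non-empty affinoid open $\Spa(R,R^\circ)$ is an element of $N(R)^m[1/p]$. Multiply it by a power of $p$ to obtain an element of $N(R)^m$. The image of the resulting map is open by Lemma \ref{lem.chart}.
\end{proof}

\subsection{Artin--Schreier--Witt equations}
For a perfectoid $F$-algebra $R$ and $\pi\in\{\varpi,\varpi^{1/p}\}$, let
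\[ A_\pi(R)=\Bigl\{\sum_{i\geq0}p^i[x_i]\in W(R)\ :\ \pi^ix_i\in R^\circ\text{ for all }i\Bigr\}. \]
Modulo $[\pi]u-p$, each element of $W(R^\circ)[[u]]$ can be written as $\sum[a_i]u^i$ with $a_i\in R^\circ$, by adjusting its coefficients successively. Hence $A_\pi(R)$ is a subring of $W(R)$, and $u\mapsto p/[\pi]$ identifies it with $W(R^\circ)[[u]]/([\pi]u-p)$. Put $A=A_\varpi$ and $A'=A_{\varpi^{1/p}}$. Writing $\varphi$ for Frobenius, we have
\[ W(R^\circ)\subseteq A'(R)\subseteq A(R)=\varphi(A'(R)). \]

Let $\eta=p/[\varpi^{1/p}]\in\B_n(F)$. Since $|\theta(\eta)|<1$ and $\ker\theta$ is nilpotent in $\B_n(F)$, we have $\eta^i\to0$. Fix $c\geq0$ with $\eta^i\in p^{-c}N(F)$ for all $i\geq0$. Then $u\mapsto\eta$ defines a functorial ring homomorphism
\[ \iota\colon A'(R)\to\B_n(R). \]
It extends the projection from $W(R^\circ)$, and its image lies in $p^{-c}N(R)$.

Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\cO_F$ and $\beta=[\epsilon]-1$, so that $\theta(\beta)=0$.

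\begin{lemma}\label{lem.asw}
Let $y\in W(F')$.
\begin{enumerate}
\item The element $\beta/[\epsilon-1]$ is a unit of $A(F)$.
\item If $\varphi(y)-y\in A(F')$, then $y\in A'(F')$.
\item If $\varphi(y)-y\in\beta^nW(\cO_{F'})$, then $\iota(y)\in\Zp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\beta=\sum p^i[\beta_i]$, so that $\beta_0=\epsilon-1$. As $\beta$ vanishes in $W(\cO_F/(\epsilon-1))$, we have $|\beta_i|^{p^i}\leq|\epsilon-1|=|\varpi|^{p/(p-1)}$. For $i\geq1$ this gives
\[ |\beta_i/\beta_0|\leq|\varpi|^{-(1+p^{-1}+\dots+p^{1-i})}\leq|\varpi|^{-i}. \]
So $\beta/[\epsilon-1]$ lies in $A(F)\cap(1+pW(F))$. It is a unit because $A(F)$ is $p$-adically closed in $W(F)$.

(2) Write $y=\sum p^i[y_i]$, and suppose inductively that $y'=\sum_{i<j}p^i[y_i]$ lies in $A'(F')$. Then $(\varphi-1)(y-y')$ lies in $A(F')$, and it is congruent to $p^j[y_j^p-y_j]$ modulo $p^{j+1}$. Thus $|y_j^p-y_j|\leq|\varpi|^{-j}$, which forces $|y_j|\leq|\varpi|^{-j/p}$.

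(3) Write $\varphi(y)-y=\beta^nw$. The element $\varphi(\beta)/\beta=1+[\epsilon]+\dots+[\epsilon]^{p-1}$ lies in the $\varphi$-stable ideal $J=(p,[\epsilon-1])$, so $\varphi^j(\beta)/\beta\in J^j$. As $W(\cO_{F'})$ is $J$-adically complete, the series
\[ y^*=-\beta^n\sum_{j\geq0}\bigl(\varphi^j(\beta)/\beta\bigr)^n\varphi^j(w) \]
converges. It satisfies $\varphi(y^*)-y^*=\beta^nw$ and $\iota(y^*)=0$. Finally, $y-y^*\in W(F')^{\varphi=1}=\Zp$.
\end{proof}

\subsection{Contracting disks}
\begin{theorem}\label{thm.uniqueness}
Let $U\subseteq\B_n^m$ be open, and let $Z\subseteq|U|$ be a quasi-analytic subset containing a non-empty open subset of $\Qp^m$. Then $Z$ has non-empty interior.
\end{theorem}
\begin{proof}
After translating and scaling, we may assume that $\Zp^m\subseteq Z$ and, by Lemma \ref{lem.bounded}(1), that all sections in $p^{-c}N(R)^m$ land in $U$. By Lemma \ref{lem.bounded}(2), it suffices to show that $\iota(y)\in Z$ for every $F'$ and every $y\in W(\cO_{F'})^m$. All operations below are applied coordinatewise.

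Put $v=\varphi(y)-y$ and $w=\beta^{-n}v\in W(F')^m$. For $k\geq1$, let $w_k$ be the sum of the first $k$ terms of the Teichm\"uller expansion of $w$, and let $v_k=\beta^nw_k$. By Lemma \ref{lem.asw}(1), $[\epsilon-1]^nw$ lies in $A(F')^m$. The same is then true of its truncation $[\epsilon-1]^nw_k$. Therefore
\[ v_k\in A(F')^m\qquad\text{and}\qquad v_k\equiv v\pmod{p^kW(F')^m}. \]

Let $X=\Spa F'\langle T\rangle$, and let $\tilde X=\Spa(\tilde R,\tilde R^\circ)$ be the space over $X^\perf$ of solutions in Witt vectors of
\[ \varphi(\mathbf{y})-\mathbf{y}=[T]\,v_k. \]
By Artin--Schreier--Witt theory this is a $\Zp^m$-torsor over $X^\perf$, so $(X,\tilde X)$ is a test curve. Lemma \ref{lem.asw}(2), applied at each rank one geometric point, shows that the tautological solution $\mathbf{y}$ lies in $A'(\tilde R)^m$. We obtain a map
\[ f=\iota(\mathbf{y})\colon\tilde X\to U. \]

The vector $w_k$ has only finitely many non-zero Teichm\"uller coordinates. So $[T]w_k$ has integral coordinates on a small disk $|T|\leq r$. By Lemma \ref{lem.asw}(3), $f$ sends every rank one point above this disk into $\Zp^m\subseteq Z$. Since $Z$ is quasi-analytic, $f(|\tilde X|)\subseteq Z$.

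Now consider the fiber over $T=1$. There $y$ solves the equation modulo $p^k$. As $\varphi-1$ is surjective on $W(F')$, there is an exact solution $y^{(k)}\in W(F')^m$ with $y^{(k)}\equiv y\pmod{p^k}$. We have just shown that $\iota(y^{(k)})\in Z$. The difference $y^{(k)}-y$ lies in $A'(F')^m$, and its first $k$ Teichm\"uller coordinates vanish, so
\[ \iota(y^{(k)})-\iota(y)\in\eta^kp^{-c}N(F')^m. \]
Since $\eta^k\to0$, Lemma \ref{lem.bounded}(1) over $F'$ shows that every neighborhood of $\iota(y)$ contains $\iota(y^{(k)})$ for large $k$. As $Z$ is closed, $\iota(y)\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.uniqueness}]
Combine Lemma \ref{lem.descent}, Theorem \ref{thm.uniqueness}, and Proposition \ref{prop.identity} for $H=\mathbb{G}_a^m$.
\end{proof}

\section{Special points}\label{s.special}

In this section we prove Theorem \ref{main.closure}. As in \cite[\S5.2]{HK3}, we use the orbit of one special point in the basic case, and the centralizer of the slope morphism in general. Theorem \ref{thm.uniqueness} takes the place of the Taylor series argument.

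\subsection{Density of orbits}
Fix $z\in\Gr_{[\mu]}(C)$. For large $n$, the orbit map $o\colon G_n\to\Gr_{[\mu],C}$, $g\mapsto gz$, is a surjection of $v$-sheaves by \S\ref{ss.admissible}.

\begin{lemma}\label{lem.connected}
The space $|G_n|$ is connected, and $o^{-1}(U)$ is connected for every connected open $U\subseteq\Gr_{[\mu],C}$.
\end{lemma}
\begin{proof}
We claim that every $C'$-point $s$ of the stabilizer of $z$ in $G(\B^+_\dR)$ is a finite product of points lying on connected curves through $1$ in this stabilizer. Granting the claim, two rank one points of $o^{-1}(U)$ with the same image lie in the same connected component. An open and closed subset of $o^{-1}(U)$ is then a union of fibers. Since $|o|$ is a quotient map, $o^{-1}(U)$ is connected. The claim for trivial $\mu$ shows that $|G_n|$ is connected.

To prove the claim, we may conjugate so that $z=\mu(\xi)$. In a faithful representation, the stabilizer is the intersection of $G(\B^+_\dR)$ with the units of the closed $\B^+_\dR$-algebra $\mathcal{E}$ of integral matrices whose entries of $\mu$-weight $j>0$ are divisible by $\xi^j$. In particular, $\theta(s)$ lies in the subgroup $P\leq G$ on which $\lim_{t\to0}\mu(t)^{-1}g\mu(t)$ exists, and $P(\B^+_\dR)$ lies in the stabilizer.

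The group $P$ is connected. So $\theta(s)=\prod_j\alpha_j(a_j^\sharp)$ for some $a_j\in F'$ and some homomorphisms $\alpha_j$ from $\mathbb{G}_a$ or $\mathbb{G}_m$ to $P$ over $\Qpbar$. The lift $\alpha_j([a_j])$ lies on the curve $a\mapsto\alpha_j([a])$. Dividing by these lifts, we may assume $\theta(s)=1$. Then $\log s\in\mathcal{E}\cap\xi(\Lie G\otimes\B^+_\dR)$, and $a\mapsto\exp([a]\log s)$ is the required curve.
\end{proof}

\begin{theorem}\label{thm.orbit}
Suppose $b$ is basic. Let $U\subseteq\Gr_{[\mu],C}$ be a connected open, let $z\in U(C)$, and let $Z\subseteq|U|$ be a quasi-analytic subset containing $\Gamma z$ for some open subgroup $\Gamma\leq G_b(\Qp)$. Then $Z=|U|$.
\end{theorem}
\begin{proof}
The isocrystal $(\Lie G\otimes\Qpbreve,\mathrm{Ad}(b)\sigma)$ has slope zero. So a $\Qp$-basis $e_1,\dots,e_m$ of its invariants $\Lie G_b(\Qp)$ is a $\Qpbreve$-basis of $\Lie G\otimes\Qpbreve$. The map $(y_j)\mapsto\exp(\sum y_je_j)$ identifies an open neighborhood of $0$ in $\B_n^m$ with an open neighborhood of $1$ in $G_n$. Indeed, since $\ker\theta$ is nilpotent, the series $\exp$ and $\log$ converge on matrices over $\B_n$ whose images under $\theta$ are sufficiently close to $0$ and $1$, respectively.

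This map sends a neighborhood of $0$ in $\Qp^m$ into $\Gamma\subseteq o^{-1}(Z)$. By Theorem \ref{thm.uniqueness}, $o^{-1}(Z)$ has non-empty interior. By Lemma \ref{lem.connected} and Proposition \ref{prop.identity}, it is all of $o^{-1}(U)$.
\end{proof}

\begin{corollary}\label{cor.hecke}
Suppose $b$ is basic and $\Gamma\leq G_b(\Qp)$ is open. The $G(\Qp)\times\Gamma$-orbit of any point of $\M_{b,[\mu]}(C)$ is Zariski dense in $\M_{b,[\mu],C}$.
\end{corollary}
\begin{proof}
The orbit is the preimage of a $\Gamma$-orbit in the admissible locus. Apply Lemma \ref{lem.descent}, Lemma \ref{lem.basic-case}, and Theorem \ref{thm.orbit}.
\end{proof}

\subsection{The basic locus}
Let $b$ now be arbitrary, and let $S\leq G_{\Qpbreve}$ be the split torus that is the image of $\nu_b$. Fix a faithful representation $V$ of $G$, and let $e_\lambda$ be the projectors onto the slope spaces of $V\otimes\Qpbreve$. A geometric point $x$ is basic if and only if the $e_\lambda$ preserve the lattice $\mathcal{L}_x\subseteq V\otimes\B_\dR$. The $e_\lambda$ have the same linear span as the image of $S(\Qpbreve)$, so this holds if and only if $S(\Qpbreve)$ fixes $x$.

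\begin{lemma}\label{lem.basic-closed}
The fixed locus of $S(\Qpbreve)$ in $\Gr_{[\mu]}$ is Zariski closed. In particular, the basic locus is Zariski closed in $\Gr_{[\mu]}^{b\adm}$. It contains every special point.
\end{lemma}
\begin{proof}
Let $\mathcal{L}$ be the universal lattice. For large $a$, each $e_\lambda$ is a section of the $\B^+_\dR$-local system $\Fil^{-a}\B_\dR\cdot\mathcal{E}nd(\mathcal{L})$. The fixed locus is where these sections vanish modulo $\mathcal{E}nd(\mathcal{L})$, so Lemma \ref{lem.zero-locus} applies.

At a special point the structure group reduces to a torus $T\leq G$. After a $\sigma$-conjugation, $b$ lies in $T(\Qpbreve)$ and the point lies in $\Gr_T$ (cf.\ \cite[\S5.1]{HK3}). Then $S\leq T$, and $T(\Qpbreve)$ acts trivially on $\Gr_T$.
\end{proof}

\begin{definition}
A \emph{basic subdatum} of $(G,b,[\mu])$ is a triple $(M,b',[\mu'])$ such that
\begin{enumerate}
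\item $b'=gb\sigma(g)^{-1}$ for a given $g\in G(\Qpbreve)$,
\item $\nu_{b'}$ is defined over $\Qp$ and $M$ is its centralizer, and
\item $[\mu']\subseteq[\mu]$ is a conjugacy class of cocharacters of $M$ with $[b']\in B(M,[\mu'^{-1}])$.
\end{enumerate}
Its \emph{basic piece} is the image of $g^{-1}\colon\Gr_{M,[\mu'],C}^{b'\adm}\to\Gr_{[\mu],C}^{b\adm}$.
\end{definition}

In (2), the group $M$ is connected, and the identity $b'\sigma(\nu_{b'})b'^{-1}=\nu_{b'}$ shows that $b'$ is a basic element of $M(\Qpbreve)$. So (3) makes sense, and basic pieces lie in the basic locus.

\begin{proposition}\label{prop.pieces}
Every basic point $x\in\Gr_{[\mu]}^{b\adm}(C)$ lies in a basic piece.
\end{proposition}
\begin{proof}
Write $B^{(+)}=\B_\dR^{(+)}(C)$. Since $x$ is basic, the slope grading of the $G$-bundle $\mathcal{E}_b$ induces a grading of its modification at $x$. Choose a trivialization of this modification. On global sections the grading gives a tensor grading of the standard fiber functor, that is, a rational cocharacter $\nu$ of $G$ defined over $\Qp$. Restricting the trivialization to the punctured formal neighborhood of $\infty$ gives $h\in G(B)$ with $x=hG(B^+)$ and $h\nu h^{-1}=\nu_b$.

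In particular, $\nu$ and $\nu_b$ are geometrically conjugate. The centralizer $M$ of $\nu$ is connected, so $H^1(\Qpbreve,M)$ is trivial by Steinberg's theorem, and they are conjugate under $G(\Qpbreve)$. After a $\sigma$-conjugation we may assume $\nu_b=\nu$. Then $b\in M(\Qpbreve)$ and $h\in M(B)$. Our trivialization respects the gradings, so it trivializes the modified $M$-bundle. Thus $x\in\Gr_M^{b\adm}(C)$.

It remains to show that $x$ lies in a Schubert cell $\Gr_{M,[\mu']}$ with $[\mu']\subseteq[\mu]$; the condition $[b]\in B(M,[\mu'^{-1}])$ then follows from non-emptiness. For reductive $G$ this is the Cartan decomposition of $M$. In general, choose a Levi decomposition $G=R_u\rtimes G_0$ with $S\leq G_0$, so that $M=R_u^S\rtimes M_0$ for $M_0=M\cap G_0$. Write $x=ux_0$ with $u\in R_u(B^+)$ and $x_0\in\Gr_{G_0,[\mu]}(C)$. As $x_0$ is the projection of $x$, it lies in a cell $\Gr_{M_0,[\mu']}$, and necessarily $[\mu']\subseteq[\mu]$. We must show that $u$ can be taken in $R_u^S(B^+)$.

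Represent $x_0$ by $g_0\in M_0(B)$ and put $\mathfrak{u}=\Lie R_u\otimes B^+$. The stabilizer of $x_0$ in $R_u(B^+)$ is $\exp\mathfrak{u}'$, where $\mathfrak{u}'=\mathfrak{u}\cap\mathrm{Ad}(g_0)\mathfrak{u}$ is a sum of $S$-weight spaces. Let $\mathfrak{u}_i$ be the lower central series of $\mathfrak{u}$. Suppose that $u\in\exp\mathfrak{u}_i$ and that $ux_0$ is fixed by $S$. For $s\in S(\Qp)$ we then have $u^{-1}sus^{-1}\in\exp(\mathfrak{u}'\cap\mathfrak{u}_i)$, so
\[ (\mathrm{Ad}(s)-1)\log u\in(\mathfrak{u}'\cap\mathfrak{u}_i)+\mathfrak{u}_{i+1}. \]
Hence every component of $\log u$ of non-trivial weight lies in the right-hand side. It follows that $u=u_1u_2u_3$ with $u_1\in R_u^S(B^+)$, $u_2\in\exp\mathfrak{u}_{i+1}$, and $u_3\in\exp\mathfrak{u}'$. The point $u_2x_0=u_1^{-1}ux_0$ is again fixed by $S$, and we conclude by induction along the central series.
\end{proof}

\subsection{The closure of the special points}
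Theorem \ref{main.closure} is the case $\tilde Y=\M_{b,[\mu],L}$ of the next result. Special and basic points of a space over the admissible locus are defined by taking preimages.

\begin{theorem}\label{thm.closure}
Let $\tilde Y\to\Gr_{[\mu],L}^{b\adm}$ be a torsor under a locally profinite group $H$, and let $K\leq H$ be a closed subgroup. The Zariski closure of the special points in $\tilde Y/K$ is the basic locus.
\end{theorem}
\begin{proof}
Lemma \ref{lem.basic-closed} gives one inclusion. For the other, it suffices to treat a basic point of rank one. Lift it to a $C$-point of $\tilde Y$ for some $C/L$, and let $x\in\Gr_{[\mu]}^{b\adm}(C)$ be its image. Zariski closed subsets pull back along $\tilde Y_C\to\tilde Y/K$, so we may assume that $L=C$ and $K=\{1\}$. By Lemma \ref{lem.descent}, the closure is then the preimage of a quasi-analytic subset $Z$ of the admissible locus that contains all special points.

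By Proposition \ref{prop.pieces}, $x$ comes from $U=\Gr_{M,[\mu'],C}^{b'\adm}$ for some basic subdatum. By Lemma \ref{lem.basic-case}, $U$ is connected and has a special $C$-point $z$. The points of the orbit $M_{b'}(\Qp)z$ have isomorphic admissible pairs, so they are all special, and so are their images in $\Gr_{[\mu]}^{b\adm}$. Theorem \ref{thm.orbit} for $M$ now shows that $U$ maps into $Z$. Thus $x\in Z$.
\end{proof}

\begin{corollary}\label{cor.criterion}
For any $G$, the special points are Zariski dense in $\M_{b,[\mu],L}/K$ if and only if $S(\Qpbreve)$ acts trivially on $\Gr_{[\mu]}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm.closure}, density means that the fixed locus contains the non-empty open set $\Gr_{[\mu]}^{b\adm}$. In that case its pullback to $G_n$ is Zariski closed with non-empty interior. It is then all of $G_n$, by Propositions \ref{prop.zar-qa} and \ref{prop.identity} and Lemma \ref{lem.connected}.
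\end{proof}

\begin{proof}[Proof of Corollary \ref{main.density}]
If $b$ is basic, then $S$ is central and acts trivially on $\Gr_{[\mu]}$. Conversely, suppose $S$ acts trivially on $\Gr_{[\mu]}$. The Bialynicki-Birula map $\BB\colon\Gr_{[\mu]}\to\Fl_{[\mu^{-1}]}^\diamond$ is equivariant and surjective, so $S$ acts trivially on the flag variety. Thus $\nu_b$ is trivial in every geometric simple factor of $G^{\mathrm{ad}}$ in which $\mu$ is non-trivial. Since the conjugacy class of $\nu_b$ is defined over $\Qp$, the same holds for every $\Qp$-simple factor in which $\mu$ is non-trivial. In the other factors, $\nu_b$ is trivial because $[b]\in B(G,[\mu^{-1}])$. So $b$ is basic, and the equivalences follow from Corollary \ref{cor.criterion}. The last assertion follows from Lemma \ref{lem.zero-locus}, since a section that vanishes at all geometric points is zero.
\end{proof}

\subsection{Existence of special points}
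\begin{corollary}\label{cor.existence}
The space $\Gr_{[\mu]}^{b\adm}$ has a special point if and only if it has a basic point, and this holds if and only if $(G,b,[\mu])$ has a basic subdatum.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem.basic-closed}, Proposition \ref{prop.pieces}, and Lemma \ref{lem.basic-case}.
\end{proof}

\begin{example}\label{ex.none}
Let $G=\GL_2$, $\mu(z)=\mathrm{diag}(z^{-3},1)$, and $b=\mathrm{diag}(p^2,p)$. Then $[b]\in B(G,[\mu^{-1}])$, and $b$ is a basic element of the diagonal Levi subgroup. We have $\mathcal{E}_b=\cO(-2)\oplus\cO(-1)$, and the only graded lattice with trivial modification is $\xi^{-2}\B^+_\dR\oplus\xi^{-1}\B^+_\dR$. This lattice is not of type $[\mu]$, so there are no special points. The minuscule criterion of \cite[Remark 5.1.6]{HK3} therefore does not extend to all $[\mu]$.
\end{example}

\section{Rigid analytic subdiamonds}\label{s.rigid}

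In this section we prove the statements anticipated in \cite[Remark 5.2.5]{HK3}. The field $L/\Qpbreve([\mu])$ is any non-archimedean extension.

\subsection{Griffiths transversality}
Over a $p$-adic field the following result is part of \cite[Theorem 5.4]{HK2}, and for maps of inscribed $v$-sheaves it is \cite[Corollary 6.3.2]{HoweInscription}. Our proof uses the standard description of the Faltings extension.

\begin{proposition}\label{prop.griffiths}
Let $X/L$ be a smooth rigid analytic variety and let $f\colon X^\diamond\to\Gr_{[\mu],L}$ be a map over $L$. Then $\BB\circ f\colon X\to\Fl_{[\mu^{-1}],L}$ satisfies Griffiths transversality for the trivial connection.
\end{proposition}
\begin{proof}
We may assume $L=C$. Let $\rho\colon X_v\to X_{\text{\'et}}$ be the projection and put $\cO(1)=\Fil^1\B^+_\dR/\Fil^2\B^+_\dR$. There is an isomorphism $R^1\rho_*\cO(1)\cong\Omega^1_X$ that sends the Kummer class of a unit $h$ to $dh/h$ \cite[Proposition 3.23 and Lemma 3.24]{Survey}. Up to sign, the boundary map of
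\[ 0\to\cO(1)\to\B_2\to\cO\to0 \]
is $d\colon\cO_X\to\Omega^1_X$. Indeed, a unit $h$ lifts to $[h^\flat]$ on its Kummer tower, the resulting cocycle is $h$ times the Kummer cocycle, and every function is locally a sum of units.

Let $V$ be a representation of $G$, let $\mathcal{L}\subseteq V\otimes\B_\dR$ be the lattice given by $f$, and put $\Lambda^i=\xi^i\mathcal{L}\cap(V\otimes\B^+_\dR)$. The image of $\Lambda^i$ in $V\otimes\cO$ is the subbundle $\mathcal{F}^i$ classified by $\BB\circ f$, and the kernel is $\xi\Lambda^{i-1}$. So the image of $\Lambda^i$ in $V\otimes\B_2$ is an extension of $\mathcal{F}^i$ by $\mathcal{F}^{i-1}\otimes\cO(1)$. Functoriality of boundary maps and the projection formula give $d\mathcal{F}^i\subseteq\mathcal{F}^{i-1}\otimes\Omega^1_X$.
\end{proof}

\subsection{Rigid Zariski density}
\begin{theorem}\label{thm.rigid}
Suppose $G$ is reductive and $[\mu]$ is not minuscule. The special points are rigid Zariski dense in $\Gr_{[\mu],L}^{b\adm}$ if and only if there is a basic subdatum $(M,b',[\mu'])$ with $[\mu']$ not minuscule for $M$. In particular, they are rigid Zariski dense when $b$ is basic.
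\end{theorem}
\begin{proof}
Suppose there is such a subdatum. We may assume $b'=b$. Let $z$ be a special $C$-point of its basic piece. We show that the orbit $M_b(\Qp)z$, which consists of special points, lies in no closed rigid analytic subdiamond $X^\diamond$ over $C$.

Suppose it does. Among the reduced locally closed subvarieties of $X$ that contain $\Gamma'z$ for some non-empty open subset $\Gamma'\subseteq M_b(\Qp)$, choose $X'$ of minimal dimension. By minimality, $\Gamma'z$ meets the open subset of $X'$ on which $X'$ is smooth and $\BB|_{X'}$ has locally constant rank. After shrinking $X'$ and $\Gamma'$, the constant rank theorem shows that $\BB(X'(C))$ is a $C$-analytic submanifold of the flag variety. It contains $\Gamma'\BB(z)$. At a point of this set, its tangent space therefore contains the image of $\Lie M_b(\Qp)$, and hence the image of the $C$-span $\Lie M_C$. Proposition \ref{prop.griffiths} gives $\Lie M_C\subseteq\Fil^{-1}\Lie G_C$ at that point. The filtration there is defined by an $M$-conjugate of $\mu'^{-1}$, so $[\mu']$ is minuscule for $M$, a contradiction.

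Conversely, suppose all basic subdata are minuscule. Then $b$ is not basic, so by Theorem \ref{main.closure} and Corollary \ref{main.density} the basic locus is a proper closed subdiamond containing the special points. By Proposition \ref{prop.pieces}, over $C$ it is the intersection of the admissible locus with a finite disjoint union of minuscule Schubert cells for the centralizer of $\nu_b$. By \cite[Proposition 19.4.2]{SW}, $\BB$ maps these cells isomorphically onto distinct components of the fixed locus $\Fl_{[\mu^{-1}]}^S$. So the map from the basic locus to $(\Fl_{[\mu^{-1}],L}^S)^\diamond$ is an open immersion after base change to $C$, and hence over $L$. The basic locus is thus rigid analytic, and the special points are not rigid Zariski dense.
\end{proof}

\end{document}
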